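\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\hl}{\hat\lambda}
\begin{document}
\title{SOUND ATTENUATION IN CONFINED HELIUM NEAR THE LAMBDA POINT:
TWO-LOOP THEORY WITH ENTROPY TRANSPORT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite size correction to critical sound attenuation in ${}^4$He has been
calculated to one loop, to first order in the inverse plate separation $1/L$,
and for purely relaxational dynamics. We obtain the underlying frequency
dependent specific heat to two loops, for all $L$, all frequencies and all
$T\geq T_\lambda$, in the full superfluid dynamics (model F). At $T_\lambda$ its
surface term is a universal multiple of the static one, and we find the ratio in
closed form to first order in $\epsilon=4-d$. At low frequency, heat flow
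produces an additional attenuation that does not decrease with $L$.\\[2ex]
PACS number(s): 64.60.Ht
\end{abstract}
\newpage

The static specific heat of helium between parallel plates is one of the best
studied examples of finite size scaling. It has been measured \cite{MG},
calculated in three dimensions \cite{SWDF} and to two loops near four dimensions
\cite{KD,BB2}, and simulated \cite{H}. Less is known about dynamics. Work on
films has dealt mainly with order parameter relaxation and the Casimir force
\cite{GD,DC}, while the full superfluid dynamics has been applied to the thermal
conductivity in channels \cite{TD}. Bhattacharyya and Bhattacharjee (BB)
\cite{BB} pointed out that ultrasonic attenuation is unusually sensitive to the
walls. They found its $1/L$ correction at one loop, leaving out the interaction
between fluctuations and the coupling to the entropy. We know of no later
calculation for this geometry that goes further. Here we include both effects at
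two-loop order and make no expansion in $1/L$. The general result is
Eq.~(\ref{main}). From it we derive the ratio (\ref{R}), which fixes the surface
effect at $T_\lambda$ in terms of bulk and static data. We also find that the
lowering of the low frequency attenuation predicted by BB is opposed by a
positive term, Eq.~(\ref{low}), which wins in thick films.

As in the bulk theory \cite{FB,PD,FM} and in \cite{BB}, we take the complex
sound velocity from the Pippard--Buckingham--Fairbank relation \cite{PBF},
\begin{equation}
u=u_0+u_1C_0/C_P(\xi,L,\omega). \label{PBF}
\end{equation}
Here $u_0$, $u_1$ and $C_0$ are constants, $\xi$ is the bulk correlation length,
and the time dependence is $e^{-i\omega t}$.

In the bulk at $T_\lambda$ the frequency takes over the role of $\xi$ \cite{FB}.
We make this precise by defining a length $\ell(\omega)$ through
\begin{equation}
C_P^{bulk}(\xi=\infty,\omega)=C_P^{bulk}(\xi=\ell,\omega=0). \label{ell}
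\end{equation}
This length is real for $-i\omega>0$ and is continued analytically to real
$\omega$. For the confined liquid let $\Delta C_P$ be the term of order $1/L$,
and define $R$ by
\begin{equation}
\Delta C_P(\xi=\infty,L,\omega)=R\,\Delta C_P(\xi=\ell,L,\omega=0). \label{Rdef}
\end{equation}
The background and normalization of $C_P$ drop out of $R$, and so does the unit
of time. At a renormalization group fixed point $R$ is therefore a universal
number, and $\ell\propto(-i\omega)^{-1/z}$, where $z$ is the dynamic exponent.
The formulas of BB correspond to $R=2/\sqrt e$ and $z=2$.

We use model F \cite{HHS} for the complex order parameter $\psi$ and the entropy
density $S$:
\begin{align}
F&=\int d^dx\,\bigl[r|\psi|^2+|\nabla\psi|^2+\lambda|\psi|^4
   +\tfrac12\mu^2\bigr],\qquad \mu=S+\gamma|\psi|^2,\\
\dot\psi&=-\Gamma\frac{\delta F}{\delta\psi^*}+ig\mu\psi+N
 =-\Gamma(r-\nabla^2+2\lambda|\psi|^2)\psi-\kappa\mu\psi+N,\label{psi}\\
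\dot S&=D\nabla^2\mu+2g\,\im\Bigl(\psi^*\frac{\delta F}{\delta\psi^*}\Bigr)+N_S .
\end{align}
The field $\mu$ is the local temperature deviation, and $\kappa=\gamma\Gamma-ig$.
The Gaussian noises $N$ and $N_S$ make $e^{-F}$ stationary. The coefficient
$\Gamma$ may be complex. We choose the unit of time so that
$\Gamma_0\equiv\re\Gamma=1$, and write
\[
s=-i\omega/2\Gamma_0,\qquad P=\Gamma+D,\qquad \theta=\epsilon/2 .
\]
The normal coordinate is $\zeta$. At $\zeta=0$ and $L$ we impose $\psi=0$ and
$\partial_\zeta\mu=0$ (insulating walls, as in \cite{TD}). A mode of $\psi$ has a
wave vector $k=(p,k_j)$, where $p$ is parallel to the plates and $k_j=\pi j/L$.
For each mode we put $E=r+k^2$ and $h=1/(E+s)$. We use dimensional
regularization, so that $r=0$ at $T_\lambda$, and we write
$\int_p=\int d^{d-1}p/(2\pi)^{d-1}$ and $\int_k=\int d^dk/(2\pi)^d$. A bar denotes
the average over $\zeta$. Two-loop order means first order in $\lambda$ and
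second order in $\gamma$ and $g$.

Let $\chi=-\delta\overline{\langle|\psi|^2\rangle}/\delta r$ be the response to a
uniform oscillation of $r$. By Eq.~(\ref{psi}), a uniform injection of entropy
$\delta S$ acts like $\delta r=\gamma\,\delta S$, apart from a global rotation of
the phase. Hence $\delta\bar\mu=(1-\gamma^2\chi)\delta S$. In units of its
background the specific heat is then
\begin{equation}
C_P=\frac{\delta S}{\delta\bar\mu}=1+\gamma^2C,\qquad
C=\chi+\gamma^2\chi^2+\dots \label{CP}
\end{equation}
Our task is to calculate $C$.

We begin with $\gamma=g=0$. To first order in $\lambda$, $\psi$ moves in the
potential $4\lambda\langle|\psi|^2\rangle$. In any potential $V$ its covariance
obeys $\dot{\mathcal G}=-\Gamma H{\mathcal G}-\Gamma^*{\mathcal G}H+2$, with
$H=r-\nabla^2+V$. An oscillating $\delta V$ therefore changes the diagonal
element ${\mathcal G}_{kk}$ by $-(h/E)\delta V_{kk}$. A uniform $\delta V$
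produces no off-diagonal elements. Introduce the free density profile and its
response,
\begin{equation}
\rho(\zeta;r)=\frac1L\sum_{j\geq1}(1-\cos2k_j\zeta)J(r+k_j^2),\qquad
c(\zeta)=\frac{\rho(\zeta;r)-\rho(\zeta;r+s)}{s}, \label{prof}
\end{equation}
where $J(r)=\int_p(p^2+r)^{-1}$. A uniform $\delta r$ changes the density by
$-c(\zeta)\delta r$, and a general $\delta V(\zeta)$ changes the mean density by
$-\overline{c\,\delta V}$. The static potential $4\lambda\rho$ shifts the
eigenvalues $E$, and the induced potential is $-4\lambda c\,\delta r$. Adding the
two effects gives
\begin{equation}
\chi=\bar c+4\lambda\bigl(\overline{\rho\,\partial_rc}-\overline{c^2}\bigr).
\label{lam}
\end{equation}

For the entropy terms we may set $\lambda=0$. In the variables $(\psi,\mu)$ the
equilibrium measure is then Gaussian and independent of $\gamma$ and $g$. Let
$Q=\int\!:\!|\psi|^2\!:$, where the colons subtract the mean, and let
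$\mathcal L$ be the generator of the dynamics. The fluctuation dissipation
theorem for a volume $\mathcal V$ reads
\begin{equation}
{\mathcal V}\chi=\langle Q^2\rangle-2s\langle Q\,(2s-{\mathcal L})^{-1}Q\rangle .
\label{FDT}
\end{equation}
Split ${\mathcal L}={\mathcal L}_0+{\mathcal L}_1+{\mathcal L}_2$ by degree in
$(\gamma,g)$. The adjoint of $\mathcal L$ is obtained by reversing the
nondissipative terms, so that $\Gamma\to\Gamma^*$ and $\kappa\to\kappa^*$. Both
$(2s-{\mathcal L}_0)^{-1}$ and its adjoint send $Q$ to
$Q_s=\frac12\sum_kh:\!|\psi_k|^2\!:$. Since $Q_s$ depends on $\psi$ alone,
Eq.~(\ref{psi}) gives ${\mathcal L}_2Q_s=0$ and
\begin{equation}
{\mathcal L}_1Q_s=-\frac12\sum_{k,k'}(\kappa h+\kappa^*h')\,\mu_{kk'}
:\!\psi_k^*\psi_{k'}\!:\;-\;\gamma\int d^dx\,c(\zeta)\mu . \label{L1}
\end{equation}
Here $\mu_{kk'}$ is the matrix element of $\mu$ between two modes, and we used
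$\re\kappa=\gamma$. The first order term of (\ref{FDT}) is odd in $\mu$ and
vanishes. The second order term is
\[
-2s\,\bigl\langle({\mathcal L}_1^\dagger Q_s)\,(2s-{\mathcal L}_0)^{-1}
{\mathcal L}_1Q_s\bigr\rangle .
\]
The two parts of (\ref{L1}) are orthogonal and contribute separately.

In the first part we expand $\mu$ in cosine modes with wave vector $q$. Each
product $\mu_q\!:\!\psi_k^*\psi_{k'}\!:$ is an eigenfunction of $-{\mathcal L}_0$
with eigenvalue $\Gamma^*E+\Gamma E'+Dq^2$. It pairs with the term of
${\mathcal L}_1^\dagger Q_s$ in which $k$ and $k'$ are exchanged, and that term
has the same coefficient. Two normalized sines have squared overlap $1/2L$ with
each of the normalized cosines of wave number $|k_j\pm k_{j'}|$. The one
exception is wave number zero, for which the value is $1/L$. The contribution to
$\chi$ is therefore
\begin{align}
C_{ex}&=-\frac{s}{8L^2}\int_p\int_{p'}\Bigl[\,\sum_{j,j'\neq0}U(k,k')
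 +\sum_{j=j'\neq0}U(k,k')\Bigr],\label{ex}\\
U&=\frac{(\kappa h+\kappa^*h')^2}{EE'\,W},\qquad
W=2s+\Gamma^*E+\Gamma E'+D(k-k')^2,
\end{align}
where $j$ and $j'$ now take both signs.

The second part of (\ref{L1}) contributes
$-2s\gamma^2\,\overline{c\,(2s-D\partial_\zeta^2)^{-1}c}$. Its uniform component,
$-\gamma^2\bar c^{\,2}$, cancels against $\gamma^2\chi^2$ in (\ref{CP}).

The cosine components of this term and of (\ref{lam}) give convergent sums, which
may be evaluated at $d=4$. Put $x_j=(r+k_j^2)^{1/2}$ and
$y_j=(r+s+k_j^2)^{1/2}$. The coefficients of $\rho$ and $c$ in (\ref{prof}) are
then $J_j=-x_j/4\pi$ and $c_j=1/[4\pi(x_j+y_j)]$, and
$J_j\partial_rc_j-c_j^2=-s/[32\pi^2y_j(x_j+y_j)^3]$. We arrive at the
{\bf two-loop specific heat of the film},
\begin{align}
C&=\bar c+4\lambda\bigl(\bar\rho\,\partial_r\bar c-\bar c^{\,2}\bigr)
   +C_{pr}+C_{ex},\label{main}\\
C_{pr}&=-\frac{s}{32\pi^2L^2}\sum_{j\geq1}\frac1{(x_j+y_j)^2}
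\left[\frac{2\lambda}{y_j(x_j+y_j)}+\frac{\gamma^2}{s+2Dk_j^2}\right].\label{pr}
\end{align}
The result of BB consists of the first two terms in the large $L$ expansion of
$\bar c$.

We next show that the bulk renormalizations make (\ref{main}) finite. Let
$G=\Gamma_E(1+\theta)/[(1-\theta)(4\pi)^{d/2}]$, where $\Gamma_E$ is Euler's
function, and let $\hl=4\lambda G$. Then $J(r)=-Gb\,r^{1/2-\theta}$ with
$b=4\pi+O(\epsilon)$. Poisson summation gives
$\bar\rho=-Gr^{1-\theta}/\theta+\delta\rho$, where
\begin{equation}
\delta\rho=\frac{Gb}{2L}\,r^{1/2-\theta}+\frac{2}{(2\pi)^{d/2}}\sum_{n\geq1}
\Bigl(\frac{\sqrt r}{2nL}\Bigr)^{1-\theta}K_{1-\theta}(2nL\sqrt r)
\label{poisson}
\end{equation}
has no pole at $\theta=0$. The bulk part of
$4\lambda\bar\rho\,\partial_r\bar c$ replaces $r$ by $\xi^{-2}$. In $C_{ex}$ the
only divergences come from $k'\to\infty$ in the $\kappa^2h^2$ term and from
$k\to\infty$ in the $\kappa^{*2}h'^2$ term. Together they give the pole
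\begin{equation}
C_{pole}=(G/\theta)\,\re(\kappa^2/P)\,s\,\partial_s\bar c . \label{pole}
\end{equation}
It is absorbed by $\Gamma\to\Gamma-G\kappa^2/\theta P$, which is the known
one-loop renormalization of model F \cite{HHS,FM}. Writing
$\bar c=G(1/\theta+\Phi)$, we have to this order
\begin{equation}
\frac CG=\frac1\theta-\frac{\hl}{\theta^2}+\Bigl(1-\frac{2\hl}{\theta}\Bigr)
\Bigl[\Phi-\hl\Phi^2+4\lambda\,\delta\rho\,\partial_r\Phi
+\frac{C_{pr}+C_{ex}-C_{pole}}{G}\Bigr].
\end{equation}
The square bracket, taken at $r=\xi^{-2}$ and with the renormalized $s$, is the
finite function of $\xi$, $L$ and $\omega$ that we require. The remaining poles
change only the background and the normalization. There is no infrared
divergence for $T\geq T_\lambda$, because $E\geq\pi^2/L^2$.

We turn to $R$, again starting with $\gamma=g=0$. Take $r=0$ and choose the unit
of length so that $s=1$. Terms of order $L^{-2}$, up to logarithms, are dropped.
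These include $\bar\rho(0)$, which equals $1/48L^2$ at $d=4$. In (\ref{pr}) the
sum becomes $(L/\pi)\int_0^\infty dk$, and the substitution $k=\sinh\tau$ gives
$\int_0^\infty dk/[y(x+y)^3]=1/3$. Thus
\begin{equation}
\frac CG=\frac1\theta-\frac{\hl}{\theta^2}
-\frac b{2L}\Bigl[1-\frac{2\hl}{\theta}+\frac{2\hl}3\Bigr]. \label{dyn}
\end{equation}
At $s=0$, on the other hand,
$C=-\partial_r\bar\rho-2\lambda\partial_r^2(\bar\rho^{\,2})$. For $L\gg\xi$ this is
\begin{align}
\frac CG={}&\frac{1-\theta}{\theta}\,r^{-\theta}
-\frac{\hl}{\theta^2}(1-\theta)(1-2\theta)\,r^{-2\theta}\nonumber\\
&-\frac b{2L}\,r^{-1/2-\theta}\Bigl[\tfrac12-\theta
-\frac{\hl}{\theta}(\tfrac32-2\theta)(\tfrac12-2\theta)\,r^{-\theta}\Bigr].
\label{stat}
\end{align}
Condition (\ref{ell}) equates the bulk terms of (\ref{dyn}) and (\ref{stat}). Its
solution is $r=r_0\{1+\hl/[\theta(1-\theta)]\}$ with $r_0=(1-\theta)^{1/\theta}$.
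At this $r$ the surface term of (\ref{stat}) becomes
\[
-\frac b{2L}(\tfrac12-\theta)\,r_0^{-1/2-\theta}
\Bigl[1-\frac{2\hl}\theta+2\hl\Bigr].
\]
The poles cancel in the ratio (\ref{Rdef}), as they must. Since
$r_0^{1/2+\theta}/(\frac12-\theta)=2e^{-1/2}(1+3\epsilon/8+\dots)$, we obtain
\begin{equation}
R=\frac2{\sqrt e}\Bigl[1+\frac{3\epsilon}8-\frac{4\hl}3+X\Bigr], \label{R}
\end{equation}
where $X$ is the contribution of $\gamma$ and $g$. The omitted terms are of
second order in $\epsilon$, $\lambda$, $\gamma^2$ and $g^2$ taken together.

To find $X$ we need (\ref{ex}) at $r=0$, $s=1$ and large $L$. We add and subtract
the terms with $j=0$ or $j'=0$ and replace the sums by integrals. After the $p$
integrations the summands have only kinks of the type $|k_j|$, so the error is
again of order $L^{-2}$. This gives
\begin{equation}
C_{ex}=-\frac I2+\frac{2\,\re I_k-I_q}{4L},\qquad I=\int_k\int_{k'}U .
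\end{equation}
The integrals $I_k$ and $I_q$ are $I$ with the extra factors $2\pi\delta(k_\zeta)$
and $2\pi\delta(k_\zeta-k'_\zeta)$ respectively. The $1/L$ term is to be compared
with the one-loop value $-1/8\pi L$. The bulk term shifts $\ln\ell$ by $-4\pi^2I$,
because the static bulk $C$ is $(\ln\xi)/8\pi^2$ plus a constant, and the static
surface term is proportional to $\ell$. Including (\ref{pr}), we have
\begin{equation}
X=\frac{\gamma^2T_0}{4\pi^2}+4\pi^2I-4\pi\,\re I_k+2\pi I_q,\qquad
T_0=\int_0^\infty dk\,\frac{(\sqrt{1+k^2}-k)^2}{1+2Dk^2}. \label{X0}
\end{equation}

In $I$ and $I_k$ we use the partial fractions $h/E=1/E-h$ and $h^2/E=1/E-h-h^2$
and integrate over $k'$ first. One Feynman parameter gives
\begin{align}
B_M(k)&=\int_{k'}\frac1{(k'^2+M)W}
={\rm const}-\frac1{16\pi^2P}\int_0^1dt\,\ln(k^2+v_M^2),\\
v_M^2&=\frac{P\,[2t+(1-t)PM]}{t\,(|P|^2-tD^2)},\qquad \re v_M>0 .
\end{align}
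The constant is independent of $k$ and $M$. Like (\ref{pole}), it adds to $C$ a
multiple of $s\partial_s\bar c$ in any dimension. This only changes the unit of
time and cannot affect $R$. We drop it and set $d=4$. With
$B_1'=\partial_MB_M|_{M=1}$,
\begin{align*}
I&=\frac1{4\pi^2}\,\re\int_0^\infty k\,dk\Bigl[\frac{\kappa^2B_0}{(k^2+1)^2}
+|\kappa|^2\frac{B_0-B_1}{k^2+1}\Bigr],\\
I_k&=\frac1{2\pi^2}\int_0^\infty dk\Bigl[\frac{\kappa^2B_0}{(k^2+1)^2}
+2|\kappa|^2\frac{B_0-B_1}{k^2+1}+\kappa^{*2}(B_0-B_1+B_1')\Bigr].
\end{align*}
The second term of $I$ gives a dilogarithm. The other $k$ integrals are
elementary or follow from
$\int_0^\infty dk\,\ln(k^2+v^2)/(k^2+w^2)=(\pi/w)\ln(v+w)$.

The integral $I_q$ converges at $d=4$. We use the same partial fractions and
combine three denominators. Integrating over $k$ at fixed $q=k-k'$, and then over
$q$, gives
\begin{equation}
\int_k\int_{k'}\frac{2\pi\delta(q_\zeta)}{(k^2+M)(k'^2+M')W}
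={\rm const}-\frac1{64\pi^3}\int d\sigma\,\sqrt{Mt_1+M't_2+2t_3}\,.
\end{equation}
Here $t_i\geq0$, $t_1+t_2+2t_3=1$ and
\[
d\sigma=\bigl[(t_1+\Gamma^*t_3)(t_2+\Gamma t_3)+Dt_3\bigr]^{-3/2}dt_2\,dt_3 .
\]
The constant cancels among the partial fractions. Equation (\ref{X0}) now becomes
\begin{equation}
16\pi^2X=4\gamma^2T_0+\re\Bigl[\frac{\kappa^2T_1+|\kappa|^2T_2+\kappa^{*2}T_3}{P}
+\kappa^2T_4+|\kappa|^2T_5\Bigr], \label{X}
\end{equation}
with the convergent integrals
\begin{align*}
T_1&=\int_0^1dt\Bigl[\ln(1+v_0)-\frac1{1+v_0}-\frac{v_0^2\ln v_0}{v_0^2-1}\Bigr],\\
T_2&=\int_0^1dt\Bigl[\frac{\Li(1-v_0^2)-\Li(1-v_1^2)}2
     -4\ln\frac{1+v_1}{1+v_0}\Bigr],\\
T_3&=-\int_0^1dt\,\frac{(v_1-v_0)^2}{v_1},\qquad
T_4=\int d\sigma\,\frac{(\sqrt{1-t_2}-\sqrt{2t_3})^2}{2\sqrt{1-t_2}},\\
T_5&=\int d\sigma\,\bigl[\sqrt{1-t_1}+\sqrt{1-t_2}-1-\sqrt{2t_3}\,\bigr].
\end{align*}
Equations (\ref{R}) and (\ref{X}) give $R$ for arbitrary parameters of model F.

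The case $g=D=0$, $\Gamma=1$ provides a check. The kernel $U$ then factorizes and
$C_{ex}=\gamma^2\,\overline{c\,s\partial_sc}$. The cosine components of this
average make up $I_q$, and the uniform component requires $T_1+T_2+T_3=-1$. With
$l=\ln(1+\sqrt2)$ the integrals above are $T_1=l-\ln2+1-\sqrt2$,
$T_2=\ln2-2l+2\sqrt2-2$ and $T_3=l-\sqrt2$. Their sum is indeed $-1$.

In helium the specific heat exponent $\alpha$ is negative, so the asymptotic
dynamics has $\gamma=0$ and $\Gamma$ real (model E). In terms of
$f=g^2/8\pi^2D$ we then have
\begin{equation}
X=fY(D),\qquad Y(D)=\frac D2\Bigl[\frac{T_2-T_1-T_3}{1+D}+T_5-T_4\Bigr].
\end{equation}
To leading order the fixed point of model E is $\hl=\epsilon/5$, $f=\epsilon$,
$D=1$, and it has $z=d/2$ \cite{HHS}. For $D=1$ the substitution $t=4\sin^2\phi$,
with $0<\phi<\pi/6$, gives $v_0=1/\cos\phi$ and $v_1=1/\sin2\phi$. An integration
by parts reduces the dilogarithmic part of $T_2/2$ to
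\[
\tfrac12\ln^2\tfrac34-\int_{1/2}^1\frac{\ln(1-x^2)}{x(1+x)}\,dx
=\frac{\pi^2}{12}-\frac32\,\Li(\tfrac14).
\]
The last term of $T_1/2$ gives $-\Li(\frac14)$, and everything else is
elementary. With $\beta=\ln(1+\sqrt3/2)$,
\begin{align*}
T_1/2&=-\Li(\tfrac14)+\tfrac{11}2-3\sqrt3-4\ln2+\tfrac92\beta+\tfrac34\ln\tfrac34,\\
T_2/2&=\tfrac{\pi^2}{12}-\tfrac32\Li(\tfrac14)-\tfrac{4\pi}3+8-4\sqrt3+4\beta,\\
T_3/2&=8-\pi-3\sqrt3 .
\end{align*}
In $T_4-T_5$ we use the symmetry of $d\sigma$ under $t_1\leftrightarrow t_2$ and
put $x^2=1-t_2$ and $\tau=t_1+t_3$. Then
\[
T_4-T_5=\int_0^12x\,dx\int_{x^2/2}^{x^2}d\tau\,
\frac{1-x/2-\tau/x}{(x^2-\tau^2)^{3/2}}=\frac{2\pi}3+1-\sqrt3-2\beta .
\]
Collecting terms,
\begin{equation}
Y(1)=\frac{\pi^2}{24}-\frac{\Li(\frac14)}4-\frac\pi2-\frac{13}4+\frac{3\sqrt3}2
+2\ln2+\frac34\ln\Bigl(1+\frac2{\sqrt3}\Bigr)\simeq0.0836 .
\end{equation}
The {\bf universal ratio} is therefore, up to terms of order $\epsilon^2$,
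\begin{equation}
R=\frac2{\sqrt e}\times
\begin{cases}
1+\frac{13}{120}\,\epsilon & \text{for relaxational dynamics,}\\[1ex]
1+\bigl[\frac{13}{120}+Y(1)\bigr]\epsilon & \text{for model E.}
\end{cases}\label{Rfix}
\end{equation}
At $\epsilon=1$ these are $1.34$ and $1.45$, against the one-loop value $1.21$.

Higher order flows drive $\Gamma_0/D$ to small values \cite{FM}, so the limit
$D\to\infty$ is also of interest. There $v_0\to0$, $v_1\to t^{-1/2}$, and
$D\,d\sigma$ concentrates at $t_3=0$ with weight $2dt_2/\sqrt{t_1t_2}$. Hence
$T_1=-1$, $T_2=\pi^2/6-4$, $T_3=-2$ and $D(T_5-T_4)=6-2\pi$. This gives
$Y(\infty)=\pi^2/12+5/2-\pi\simeq0.181$.

We can now use Eq.~(\ref{PBF}). Since $\alpha$ is nearly zero, the static data
may be written as $C_P=C_0[\ln\Lambda\xi-a\xi/L]$. BB infer $a\simeq1.4$ from
\cite{SWDF}. At a fixed point $\ell=|\ell|e^{i\pi/2z}$, and Eqs.~(\ref{ell}) and
(\ref{Rdef}) give the {\bf saturation attenuation} per wavelength,
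$\alpha_\lambda$, as
\begin{gather}
\frac{\alpha_\lambda}{2\pi}=\frac{u_1}{u_0}\,\frac{C_I}{C_R^2+C_I^2},\label{att}\\
C_R=\ln\Lambda|\ell|-Ra\frac{|\ell|}L\cos\frac\pi{2z},\qquad
C_I=\frac\pi{2z}-Ra\frac{|\ell|}L\sin\frac\pi{2z}.\nonumber
\end{gather}
The length $|\ell|$ can be read off the bulk dispersion, so nothing is left to
adjust. The one-loop values $z=2$, $a=\pi/2$, $R=2/\sqrt e$ and
$\ell=\sqrt{e/s}$ reproduce Eq.~(15) of BB. The fractional lowering of $C_I$, in
units of $a|\ell|/L$, is $1.09$ at one loop. With (\ref{Rfix}) at $\epsilon=1$ it
is $1.21$ for relaxational dynamics and $1.20$ for model E. In these units the
reversible coupling hardly changes the size of the effect. It changes the
frequency dependence, from $\omega^{-1/2}$ to $\omega^{-2/3}$.

Equation (\ref{att}) requires $L\gg|\ell|$, and for thinner films (\ref{main})
must be used. The $1/L$ formula of BB turns negative for
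$L<2\sqrt2\,(2\Gamma_0/\omega)^{1/2}$, whereas $\im\bar c$ is positive for every
$L$. The next one-loop term, which comes from $\bar\rho(0)$, adds
$\pi^2\Gamma_0/3\omega L^2$ to $C_I$. For the parameters of BB ($L=2110$~\AA\ and
$\Gamma_0=1.2\times10^{-4}\,{\rm cm^2/s}$) it raises $C_I$ by $15\%$ at
$2.5$~MHz.

Our results are coefficients of a perturbation series, and the values at
$\epsilon=1$ are extrapolations with no controlled error. The Gaussian factor in
$R$ has to be expanded along with the rest. Unexpanded, it has a pole at $d=3$,
where the exponent $1-\alpha-\nu$ of the surface energy vanishes for the Gaussian
model \cite{KaD}, though not for helium. At MHz frequencies helium has not
reached its fixed point. One should then use the running couplings \cite{FM} in
(\ref{R}) and (\ref{X}), and take the complex $\ell$ from (\ref{ell}). Viscous
drag and heat exchange with the plates lie outside Eq.~(\ref{PBF}), here as in
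\cite{BB}, and must be subtracted in an experiment.

Finally we consider low frequencies, $|s|\xi^2\ll\min(1,D)$, with $L\gg\xi$. All
the terms of (\ref{main}) but one have denominators that stay away from zero, and
they reach their bulk values with corrections of order $\xi/L$. The exception is
the $\gamma^2$ term of (\ref{pr}). It is dominated by $k_j\xi\ll1$, where
$x_j+y_j\simeq2/\xi$, and it sums to
\begin{equation}
-\frac{\gamma^2\xi^2}{256\pi^2L^2}\,(Z\coth Z-1),\qquad Z=L\sqrt{s/2D}.
\label{coth}
\end{equation}
For $\omega\gg D/L^2$ this gives an attenuation per wavelength proportional to
$\sqrt\omega/L$. For $\omega\ll D/L^2$ it equals $-\gamma^2\xi^2s/1536\pi^2D$,
which is {\bf independent of $L$}. The part of $\bar c$ linear in $s$ is
$-(s\xi^2/32\pi^2)(1-\pi\xi/2L)$. We keep the leading order of each correction,
use $\gamma^2/8\pi^2=d\ln C_P^{bulk}/d\ln\xi$ and restore $\Gamma_0$. The result
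is
\begin{equation}
\lim_{\omega\to0}\frac{\im C_P}{\im C_P^{bulk}}
=1-\frac{\pi\xi}{2L}+\frac{\pi^2}{6}\,\frac{\Gamma_0}{D}\,
\frac{d\ln C_P^{bulk}}{d\ln\xi}. \label{low}
\end{equation}
The first two terms are those of BB. The third shows that the limits
$\omega\to0$ and $L\to\infty$ do not commute.

The new term resembles the classical thermal boundary layer loss \cite{LL}, but
it occurs with insulating walls. An elementary argument explains it and checks
its coefficient. Each wall layer has an excess heat capacity $c_s$ per unit area
and so draws a heat current $c_s\dot T$. At low frequency this current falls
linearly to zero at the midplane. Its mean square is $(c_s\dot T)^2/3$, whatever
the thickness. The resulting dissipation adds $\omega c_s^2/3D$ to $\im C_P$.
Equation (\ref{stat}) gives $c_s=-\gamma^2\xi/32\pi$, so the addition is
$\gamma^4\xi^2\omega/3072\pi^2D$, in agreement with (\ref{coth}) and (\ref{CP}).
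For the illustrative values $\Gamma_0/D=1/2$ and $\ln\Lambda\xi=4$, the last term
of (\ref{low}) is $0.21$. That is enough to cancel the $20\%$ lowering which BB
predict at $L=8\xi$. In thicker films the low frequency attenuation should lie
above the bulk value.

\newpage
\end{document}
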